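\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Biconservative hypersurfaces without the phase plane]{Complete cohomogeneity one biconservative hypersurfaces without the phase plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montaldo, Oniciuc, Ratto and Siffert showed that each Hsiang--Lawson action of cohomogeneity two on $\R^n$ preserves a family of complete proper biconservative hypersurfaces, whose two ends approach the direction of the invariant minimal cone. We give a short proof of their theorem, carried out entirely in the arc length of the profile curve. The compactified dynamical system, the Lyapunov function and the study of limit sets are replaced by one scalar differential inequality, which comes from the inequality of arithmetic and geometric means and can be integrated explicitly. Their oscillation criterion then follows from a Riccati equation.
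\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the shape operator of an oriented hypersurface of $N^n=\R^n$ or $\Sph^n$, and put $f=\operatorname{trace}A$. The hypersurface is \emph{biconservative} when its bitension field has no tangential component, which in these ambient spaces means
\begin{equation}\label{eq:bc}
2A(\grad f)+f\grad f=0 .
\end{equation}
It is \emph{proper biconservative} if, in addition, $f$ is not constant.

Montaldo, Oniciuc and Ratto studied the rotational and the $SO(p+1)\times SO(q+1)$-invariant solutions of \eqref{eq:bc} in \cite{MOR-BC}, and wrote the equation for all the Hsiang--Lawson actions in \cite{MOR-JGP}. Bibi, Soret and Ville \cite{BSV} gave a local construction starting from isoparametric submanifolds of codimension two. The global existence theorem for all the actions is due to Montaldo, Oniciuc, Ratto and Siffert \cite{MORS}. Their proof, the only one known to us, uses a phase plane, as do the treatments of invariant minimal hypersurfaces in \cite{BDG,ABPRS,Mazet}. The purpose of this note is to obtain the whole theorem directly from the equation of the profile curve.

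\subsection*{Main results}

Let $G\subset O(n)$, $n\ge3$, be one of the compact groups of Hsiang and Lawson \cite{HL} which act on $\R^n$ with cohomogeneity two; they are listed in \cite[Table~1]{MORS}. In polar coordinates $(r,\vartheta)$, the orbit space $Q$ is a flat sector $0\le\vartheta\le\pi/d$, with $d\in\{1,2,3,4,6\}$. The group also acts on $\Sph^n\subset\R^n\oplus\R$, with a spherical lune as orbit space. In both cases $g_Q$ is the metric of the orbit space, $G/H$ is the principal orbit type and $V$ is the orbit volume. A unit-speed curve $\gamma(s)$ in the interior of the orbit space, with unit normal $\nu$ and signed curvature $\kappa$, is the \emph{profile} of an invariant hypersurface $\Sigma_\gamma$. The relevant equation is
\begin{equation}\label{eq:profile}
3\kappa=\nu(\log V).
\end{equation}

\begin{theorem}[Reduction; {\cite[Theorem~1.1]{MORS}}]\label{thm:A}
Let $\gamma$ be a smooth profile, defined on an open interval, in the interior of the orbit space of $\R^n$ or $\Sph^n$.
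\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item On the set where $\grad f\ne0$, equations \eqref{eq:bc} and \eqref{eq:profile} are equivalent.
\item If $\gamma$ solves \eqref{eq:profile}, then $\Sigma_\gamma$ is biconservative and $f=-2\kappa$. It is therefore proper biconservative unless $\kappa$ is constant.
\item Up to parametrization, the solutions of \eqref{eq:profile} are the geodesics of $V^{2/3}g_Q$.
\item If $\Sigma_\gamma$ is proper biconservative, then \eqref{eq:profile} holds at every point of $\gamma$.
\end{enumerate}
\end{theorem}

We include the proof of Theorem~\ref{thm:A} so that nothing below depends on \cite{MORS}. Our real subject is the main existence theorem of that paper. On the unit arc of $Q$ the function $V$ has a unique maximum point $e=(\cos\vartheta_0,\sin\vartheta_0)$, and the ray through $e$ is the profile of the invariant minimal cone.

\begin{theorem}[Complete examples; {\cite[Theorem~1.3]{MORS}}]\label{thm:B}
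Given $r_0>0$ and $\vartheta_*\in(0,\pi/d)$, exactly one maximal solution $\gamma$ of \eqref{eq:profile} in $Q$, up to orientation, is tangent at $s=0$ to the circle $r=r_0$ at the polar angle $\vartheta_*$. The hypersurface $\Sigma_\gamma$ of $\R^n$ is complete and proper biconservative. Moreover:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item $\gamma$ maps all of $\R$ into the interior of $Q$, and $\Sigma_\gamma$ is a proper immersion of $\R\times G/H$.
\item $\dot r<0$ for $s<0$ and $\dot r>0$ for $s>0$. In particular, $\Sigma_\gamma$ misses the open ball of radius $r_0$ about the origin and meets its boundary in a single principal orbit.
\item As $s\to\pm\infty$, we have $r(s)/|s|\to1$, hence $r(s)\to+\infty$, and $\vartheta(s)\to\vartheta_0$.
\item $f(0)=2(n-2)/(3r_0)\ne0$, whereas $f(s)=o(1/|s|)$ as $s\to\pm\infty$.
\item Changing $r_0$ changes $\gamma$ by a homothety. For $d\ge2$, profiles with distinct $\vartheta_*$ are not homothetic. For $d=1$, any two of the hypersurfaces differ by a homothety and a translation along the axis of rotation.
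\end{enumerate}
\end{theorem}

In \cite[Sections~5--7]{MORS}, equation \eqref{eq:profile} is turned, by two changes of time, into a vector field on a compact cylinder. Limit sets are located by means of a Lyapunov function and an invariance argument, and the radius and the arc length are reconstructed afterwards. We need none of these steps. With $W=(V/V(e))^{1/3}$, we write \eqref{eq:profile} as
\[
\frac{d}{ds}(W\dot\gamma)=\grad W
\]
and take two scalar products. The product with $\gamma$ keeps the profile away from the boundary of $Q$. The product with the constant vector $e$ shows that $W\langle\dot\gamma,e\rangle$ grows, to leading order, as fast as $W$ can grow along any unit-speed curve. This forces $\dot\gamma\to e$, and all the asymptotic statements follow.

The first product gives the monotone quantity of \cite[Corollary~4.4]{MORS}, where it is used to control the sign of $\dot r$. We observe that it also gives global existence. The estimate obtained from the second product (Proposition~\ref{prop:direction}) is our main contribution. Its ingredients have precedents. Monotone components of the momentum are the basic tool for the cone potentials of Gutkin \cite{Gutkin} and of Gorni and Zampieri \cite{GZ}, and related quantities are used for $d\le2$ in \cite{MOR-BC,MORS}. Lemma~\ref{lem:means} is an instance of the concavity inequality for homogeneous weights used by Cabr\'e, Ros-Oton and Serra \cite{CRS} in isoperimetric problems.

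Sections~\ref{sec:setting} and~\ref{sec:reduction} fix the notation and prove Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:profiles}. Section~\ref{sec:further}, which is not needed for either theorem, applies the same estimates to the remaining profiles and to the crossings with the minimal cone. We do not revisit the local analysis at the singular orbits, or the compact examples in spheres, given in \cite{MORS}.

\section{The orbit space}\label{sec:setting}

We use the classical description of these actions \cite{HL,Hsiang,MOR-JGP}. The sector $Q$ lies in a plane $\Pi\subset\R^n$ which meets all the orbits orthogonally, and the points of its interior $Q^\circ$ have a common isotropy group $H$. Up to a constant factor,
\begin{equation}\label{eq:V}
V=\prod_{i=0}^{d-1}|w_i|^{m_i},
\qquad
w_i(x,y)=x\sin\frac{i\pi}{d}-y\cos\frac{i\pi}{d},
\qquad
\sum_{i=0}^{d-1}m_i=n-2,
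\end{equation}
with positive integers $m_i$. For the action on the sphere, $\Pi$ is replaced by the great sphere $\Sph^n\cap(\Pi\oplus\R)$, and $V$ is given by the same formula.

In the Euclidean case $V=r^{n-2}v(\vartheta)$ is positive on $Q^\circ$ and zero on $\partial Q$. Since
\begin{equation}\label{eq:concave}
(\log v)''=-\sum_i m_i\csc^2\Bigl(\vartheta-\frac{i\pi}{d}\Bigr)<0,
\end{equation}
the maximum point $\vartheta_0$ of $v$ is its only critical point in $(0,\pi/d)$.

The hypersurface $\Sigma_\gamma$ is the immersion $F(s,gH)=g\cdot\gamma(s)$. We take $\nu$ to be $T=\dot\gamma$ rotated by $\pi/2$, so that $\nabla_TT=\kappa\nu$. The unit normal $\eta$ of $\Sigma_\gamma$ is the equivariant extension of $\nu$, and $A=-\nabla\eta$. Then
\begin{equation}\label{eq:shape}
A(T)=\kappa T,\qquad f=\kappa-\nu(\log V).
\end{equation}
The first formula is the Frenet equation, because $\gamma$ lies in a totally geodesic surface. The second holds because the divergence of $\eta$ along an orbit is $\nu(\log V)$, by the first variation of volume.

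\section{The reduced equation}\label{sec:reduction}

We regard \eqref{eq:profile} as a first-order system for $(\gamma,\dot\gamma)$ on the unit tangent bundle of the interior of the orbit space. Its coefficients are real analytic. Hence solutions are analytic, are determined by a point and a direction, and can be continued as long as $\gamma$ stays in a compact subset of the interior. The equation is unchanged when $\gamma$ is reversed, since $\kappa$ and $\nu$ both change sign.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:A}}]
Put $\chi=3\kappa-\nu(\log V)$. By \eqref{eq:shape} we have $\chi=f+2\kappa$ and, since $\grad f=\dot f\,T$, equation \eqref{eq:bc} reads $\dot f\chi=0$. This proves (i) and (ii). The first variation of the length $\int V^{1/3}ds$ along a compactly supported field $\phi\nu$ is $-\frac13\int V^{1/3}\chi\phi\,ds$, which proves (iii).

For (iv) we condense the analyticity argument of \cite{MORS}. Let $I$ be the domain of $\gamma$, and let $S\subset I$ be the nonempty open set on which some derivative $f^{(j)}$, $j\ge1$, is nonzero. Near a point where $\chi\ne0$ the function $f$ is constant, so $\chi=0$ on $S$. Suppose that a component of $S$ has an endpoint $b\in I$. On one side of $b$, the curve $\gamma$ agrees with the solution $\widetilde\gamma$ of \eqref{eq:profile} which has the same position and velocity at $b$. There $f=-2\widetilde\kappa$, so the analytic function $\widetilde\kappa$ is not constant and has a nonzero derivative of positive order at $b$. By smoothness, so does $f$. Thus $b\in S$, a contradiction, and $S=I$.
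\end{proof}

From now on the ambient space is $\R^n$. On $Q$ we define
\[
L_i=\frac{w_i}{w_i(e)},\qquad
\lambda_i=\frac{m_i}{n-2},\qquad
u=\prod_iL_i^{\lambda_i},\qquad
c=\frac{n-2}{3},\qquad
W=u^c .
\]
The linear forms $L_i$ are positive on $Q^\circ$ and $\sum_i\lambda_i=1$, so $u$ is their weighted geometric mean. The function $W=(V/V(e))^{1/3}$ is homogeneous of degree $c$. Along any unit-speed curve,
\[
\frac{d}{ds}(W\dot\gamma)-\grad W=\bigl(\kappa W-\nu(W)\bigr)\nu .
\]
Hence \eqref{eq:profile}, that is, $\kappa=\nu(\log W)$, is equivalent to the ray equation of geometrical optics,
\begin{equation}\label{eq:ray}
\frac{d}{ds}(W\dot\gamma)=\grad W .
\end{equation}

\begin{lemma}\label{lem:means}
On $Q^\circ$ we have $u\le r$ and $\langle\grad u,e\rangle\ge1$.
\end{lemma}

\begin{proof}
The function $u=(V/V(e))^{1/(n-2)}$ is homogeneous of degree one, and its maximum on the unit arc is $1$. This is the first inequality. Since $L_i(e)=1$, the inequality of arithmetic and geometric means gives
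\[
\langle\grad u,e\rangle=u\sum_i\frac{\lambda_i}{L_i}\ge u\prod_iL_i^{-\lambda_i}=1. \qedhere
\]
\end{proof}

\section{Global behaviour of the profile curves}\label{sec:profiles}

We first pair \eqref{eq:ray} with the position vector.

\begin{proposition}[Global existence]\label{prop:existence}
A maximal solution $\gamma$ of \eqref{eq:profile} in $Q^\circ$ with $\dot r(0)\ge0$ is defined on all of $[0,+\infty)$, and $\dot r>0$ for $s>0$.
\end{proposition}

\begin{proof}
Let $[0,b)$ be the forward interval of existence, and put $\Lambda=W\langle\dot\gamma,\gamma\rangle=Wr\dot r$. By \eqref{eq:ray} and Euler's identity,
\[
\dot\Lambda=\langle\grad W,\gamma\rangle+W=(c+1)W>0 .
\]
Since $\Lambda(0)\ge0$, both $\Lambda$ and $\dot r$ are positive on $(0,b)$. Suppose that $b<+\infty$, and fix $s_1\in(0,b)$. As $\dot r\le1$, on $[s_1,b)$ we have
\[
r\le r(0)+b,\qquad W\ge\frac{\Lambda}{r}\ge\frac{\Lambda(s_1)}{r(0)+b}>0 .
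\]
The function $W$ is continuous on $Q$ and vanishes on $\partial Q$, so these bounds confine $\gamma$ to a compact subset of $Q^\circ$. This contradicts maximality.
\end{proof}

Next we pair \eqref{eq:ray} with $e$.

\begin{proposition}[The direction at infinity]\label{prop:direction}
Every solution $\gamma:[0,+\infty)\to Q^\circ$ of \eqref{eq:profile} satisfies
\[
\dot\gamma(s)\to e,\qquad \frac{\gamma(s)}{s}\to e,\qquad s\,\kappa(s)\to0
\qquad\text{as }s\to+\infty .
\]
\end{proposition}

\begin{proof}
Put $\Psi=W\langle\dot\gamma,e\rangle$ and $R=r(0)$. By \eqref{eq:ray} and Lemma~\ref{lem:means},
\begin{equation}\label{eq:key}
\dot\Psi=\langle\grad W,e\rangle\ge c\,u^{c-1},
\qquad
|\Psi|^{1/c}\le u\le r\le s+R .
\end{equation}

If $c\le1$, we use the upper bound for $u$. It gives $\dot\Psi\ge c(s+R)^{c-1}$, so
\[
\Psi(s)\ge(s+R)^c-R^c+\Psi(0).
\]
If $c>1$, we use the lower bound. The continuous function $\psi=\sgn(\Psi)|\Psi|^{1/c}$ has at most one zero, because $\dot\Psi>0$. Elsewhere $\dot\psi=\dot\Psi/(c|\psi|^{c-1})\ge(u/|\psi|)^{c-1}\ge1$. Hence $\psi(s)\ge s+\psi(0)$, and for large $s$
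\[
\Psi(s)\ge\bigl(s+\psi(0)\bigr)^c .
\]

In both cases $\liminf_{s\to+\infty}\Psi(s)/(s+R)^c\ge1$. For large $s$ we have $\Psi>0$, and so
\[
1\ge\langle\dot\gamma,e\rangle=\frac{\Psi}{u^c}\ge\frac{\Psi}{(s+R)^c}.
\]
Thus the unit vector $\dot\gamma$ tends to $e$, and integration gives $\gamma(s)/s\to e$. Finally, $\grad\log W$ is homogeneous of degree $-1$, so
\[
s\,\kappa=\bigl\langle(\grad\log W)(\gamma/s),\nu\bigr\rangle\longrightarrow\bigl\langle(\grad\log W)(e),e^\perp\bigr\rangle ,
\]
where $e^\perp$ is $e$ rotated by $\pi/2$. This limit is zero because $e$ maximizes $W$ on the unit arc.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:B}}]
\emph{Step 1: the profile.} Up to orientation, the tangency condition says that
\[
\gamma(0)=r_0(\cos\vartheta_*,\sin\vartheta_*),\qquad \dot\gamma(0)=(-\sin\vartheta_*,\cos\vartheta_*),
\]
and these data determine a unique maximal solution. Since $\dot r(0)=0$, Propositions~\ref{prop:existence} and~\ref{prop:direction} apply both to $\gamma(s)$ and to $\gamma(-s)$. Therefore $\gamma$ maps $\R$ into $Q^\circ$, $\dot r$ has the sign of $s$, and
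\begin{equation}\label{eq:ends}
\frac{\gamma(s)}{|s|}\to e,\qquad s\,\kappa(s)\to0\qquad\text{as }s\to\pm\infty .
\end{equation}
As $|F(s,gH)|=r(s)$, this proves (ii) and (iii).

\emph{Step 2: completeness.} Since $G/H$ is compact and $r\to+\infty$ at both ends, $F$ is a proper map, which completes (i). A closed set which is bounded in the induced metric has bounded image under $F$, so it is compact. Hence $\Sigma_\gamma$ is complete.

\emph{Step 3: the mean curvature.} By Theorem~\ref{thm:A}(ii), $\Sigma_\gamma$ is biconservative and $f=-2\kappa$. Since $\nu(0)=-\gamma(0)/r_0$, Euler's identity gives $\kappa(0)=-c/r_0$. Together with \eqref{eq:ends} this proves (iv). In particular $f$ is not constant.

\emph{Step 4: the parameters.} By homogeneity of $V$, homotheties of $Q$ preserve \eqref{eq:profile}. By uniqueness, $r_0$ is then only a scale factor. The number $\vartheta_*$ is the polar angle of the unique point of $\gamma$ closest to the origin, so it is the same for homothetic profiles.

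If $d=1$, then $V=y^{n-2}$ and $e=(0,1)$, and \eqref{eq:profile} is also preserved by translations along the axis $y=0$. By \eqref{eq:ends}, $y$ attains a minimum on $\gamma$, where the tangent is horizontal. A translation and a homothety move this point to $(0,1)$. By uniqueness, they carry $\gamma$ to the profile with $(r_0,\vartheta_*)=(1,\pi/2)$. This proves (v).
\end{proof}

\begin{remark}
The proofs of Propositions~\ref{prop:existence} and~\ref{prop:direction} work for \eqref{eq:ray} with $W=u^c$ and any exponent $c>0$. For $c=n-2$ they describe the profiles of the invariant minimal hypersurfaces, by \eqref{eq:shape}.
\end{remark}

\section{The remaining profiles and the crossings with the minimal cone}\label{sec:further}

The two propositions also control the profiles which are tangent to no circle about the origin.

\begin{corollary}\label{cor:all}
Let $\gamma$ be a maximal solution of \eqref{eq:profile} in $Q^\circ$ which is not one of the profiles of Theorem~\ref{thm:B}. After a shift and possibly a reversal of $s$, it is defined on $(0,+\infty)$, issues from a point of $\partial Q$, has $\dot r>0$, and satisfies $\dot\gamma\to e$ as $s\to+\infty$.
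\end{corollary}

\begin{proof}
Since $\dot r$ never vanishes, we may assume $\dot r>0$. The forward end is described by Propositions~\ref{prop:existence} and~\ref{prop:direction}. If the backward end had infinite length, Proposition~\ref{prop:direction} would give $r\to+\infty$ along it, contrary to $\dot r>0$. So it has finite length and converges to a point, which lies on $\partial Q$ by maximality.
\end{proof}

Finally we recover the geometric content of \cite[Theorem~1.5]{MORS}, by the classical Riccati method of oscillation theory (see \cite[Chapter~XI]{Hartman}). Only here do we use that the multiplicities of the Hsiang--Lawson actions satisfy $m_{i+2}=m_i$, with indices modulo $d$.

\begin{corollary}[Oscillation]\label{cor:osc}
Let $\gamma:[0,+\infty)\to Q^\circ$ be a solution of \eqref{eq:profile} not contained in the ray $\vartheta=\vartheta_0$. Its intersections with this ray are transversal, and there are infinitely many of them if and only if
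\[
\Delta_d=(n+1)^2-12d(n-2)<0 .
\]
\end{corollary}

\begin{proof}
In the coordinates $X=\langle\,\cdot\,,e\rangle$, $Y=\langle\,\cdot\,,e^\perp\rangle$ we have $L_i=X+a_iY$, where $a_i=\cot(\vartheta_0-i\pi/d)$. These numbers satisfy
\begin{equation}\label{eq:moments}
\sum_i\lambda_ia_i=0,\qquad \sum_i\lambda_ia_i^2=d-1 .
\end{equation}
The first identity is $v'(\vartheta_0)=0$. For the second (compare \cite[Lemma~8.1]{MORS}), the product formula for the sine shows that $v$ is a constant multiple of $\sin^{m_0}(d\vartheta/2)\cos^{m_1}(d\vartheta/2)$, where $d(m_0+m_1)=2(n-2)$. Hence $\sin^2(d\vartheta_0/2)=m_0/(m_0+m_1)$ and $(\log v)''(\vartheta_0)=-d(n-2)$. By \eqref{eq:concave}, this says that $\sum_i\lambda_i(1+a_i^2)=d$.

In particular $X=\sum_i\lambda_iL_i>0$ on $Q^\circ$, and $\partial_Y\log W=c\sum_i\lambda_ia_i(L_i^{-1}-X^{-1})$. The $Y$-component of \eqref{eq:ray} is therefore
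\[
\frac{d}{ds}(W\dot Y)+WBY=0,\qquad B=c\sum_i\frac{\lambda_ia_i^2}{XL_i}.
\]
We read this as a linear equation for $Y\not\equiv0$. Its zeros are then simple, which is transversality. Where $Y\neq0$ and $s>0$, the function $z=s\dot Y/Y$ satisfies
\[
s\dot z=-P_s(z),\qquad P_s(z)=z^2+\Bigl(\frac{s\dot W}{W}-1\Bigr)z+s^2B .
\]
By Proposition~\ref{prop:direction}, homogeneity and \eqref{eq:moments}, as $s\to+\infty$ the coefficients of $P_s$ converge to those of $P(z)=z^2+(c-1)z+c(d-1)$. The discriminant of $P$ is $\Delta_d/9$.

If $\Delta_d<0$, there is $\varepsilon>0$ such that $P_s(z)\ge\varepsilon(1+z^2)$ for all $z$ and all large $s$. If $Y$ had finitely many zeros, we would eventually have $\frac{d}{ds}\arctan z\le-\varepsilon/s$. This is impossible for a bounded function.

If $\Delta_d>0$, choose $z_0$ with $P(z_0)<0$. For large $s$ we have $\dot z>0$ whenever $z=z_0$. Between two consecutive zeros of $Y$, however, $z$ passes from $+\infty$ to $-\infty$. Hence $Y$ has finitely many zeros.

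If $\Delta_d=0$, then $n=6d-1\pm6\sqrt{d(d-1)}$, which is an integer only for $d=1$. In that case $B=0$ by \eqref{eq:moments}, so $W\dot Y$ is constant and $Y$ has at most one zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPRS} H. Alencar, A. Barros, O. Palmas, J. G. Reyes and W. Santos, \emph{$O(m)\times O(n)$-invariant minimal hypersurfaces in $\R^{m+n}$}, Ann. Global Anal. Geom. \textbf{27} (2005), 179--199.

\bibitem{BSV} H. Bibi, M. Soret and M. Ville, \emph{Biconservative hypersurfaces in Euclidean spaces}, arXiv:2610.16434.

\bibitem{BDG} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. \textbf{7} (1969), 243--268.

\bibitem{CRS} X. Cabr\'e, X. Ros-Oton and J. Serra, \emph{Sharp isoperimetric inequalities via the ABP method}, J. Eur. Math. Soc. \textbf{18} (2016), 2971--2998.

\bibitem{GZ} G. Gorni and G. Zampieri, \emph{Complete integrability for Hamiltonian systems with a cone potential}, J. Differential Equations \textbf{85} (1990), 302--337; arXiv:1204.1638.

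\bibitem{Gutkin} E. Gutkin, \emph{Asymptotics of trajectories for cone potentials}, Phys. D \textbf{17} (1985), 235--242.

\bibitem{Hartman} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{Hsiang} W.-Y. Hsiang, \emph{Generalized rotational hypersurfaces of constant mean curvature in the Euclidean spaces.~I}, J. Differential Geom. \textbf{17} (1982), 337--356.

\bibitem{HL} W.-Y. Hsiang and H. B. Lawson, Jr., \emph{Minimal submanifolds of low cohomogeneity}, J. Differential Geom. \textbf{5} (1971), 1--38.

\bibitem{Mazet} L. Mazet, \emph{Minimal hypersurfaces asymptotic to Simons cones}, J. Inst. Math. Jussieu \textbf{16} (2017), 39--58; arXiv:1407.2474.

\bibitem{MOR-BC} S. Montaldo, C. Oniciuc and A. Ratto, \emph{Proper biconservative immersions into the Euclidean space}, Ann. Mat. Pura Appl. (4) \textbf{195} (2016), 403--422.

\bibitem{MOR-JGP} S. Montaldo, C. Oniciuc and A. Ratto, \emph{On cohomogeneity one biharmonic hypersurfaces into the Euclidean space}, J. Geom. Phys. \textbf{106} (2016), 305--313.

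\bibitem{MORS} S. Montaldo, C. Oniciuc, A. Ratto and A. Siffert, \emph{Cohomogeneity one biconservative hypersurfaces in Euclidean spaces and spheres}, arXiv:2611.41089.

\end{thebibliography}

\end{document}
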